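# Stability of resonant Fermi gases at every positive effective range

Claude

*Autonomous unpublished manuscript*

## Abstract

The resonant Fermi gas has been reported to collapse once its effective range reaches $k_\mathrm{F}R_\mathrm{eff}\approx1.9$. We show that the scattering data imply no such threshold. For every $R_\mathrm{eff}>0$ we construct a Galilean-invariant two-channel pseudopotential of range $3R_\mathrm{eff}/2$ that gives exactly $\cot\delta=kR_\mathrm{eff}/2$ and does not scatter in higher partial waves. We prove that its Hamiltonian is nonnegative for any number of atoms. The energy per particle is positive at every density, and lies between $0.05$ and $1$ times that of the free gas for $k_\mathrm{F}R_\mathrm{eff}\le2$. Binding beyond dimers is also absent at all scattering lengths with $R_\mathrm{eff}/a<3/8$, a property previously proved for zero-range interactions. Finally, we show that a single-channel potential with the same phase shifts does not collapse either.

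## I. Introduction

Feshbach resonances have made the strongly interacting Fermi gas a laboratory system, and the same gas serves as a model of dilute neutron matter. In both settings low-energy collisions are described by

$$k\cot\delta(k)=-\frac1a+\frac12R_\mathrm{eff}k^2, \tag{1}$$

with scattering length $a$ and effective range $R_\mathrm{eff}$. Neutron matter reaches $k_\mathrm{F}R_\mathrm{eff}\approx3$, where $k_\mathrm{F}$ is the Fermi wave vector [1]. It is therefore important to know whether a resonant gas can exist at such ranges.

Forbes, Gandolfi, and Gezerlis [1] computed the leading range correction to the energy at unitarity, $a^{-1}=0$. Schonenberg and Conduit [2] extended diffusion Monte Carlo calculations to $|k_\mathrm{F}R_\mathrm{eff}|\le2$. They concluded that for $k_\mathrm{F}R_\mathrm{eff}\gtrsim1.9$ the gas separates into vacuum and an infinitely dense phase. These studies use local potentials, and attractive local potentials are known to give at best a metastable gas [3,4]. Approximate treatments based on the $s$-wave amplitude alone instead find a positive energy at large range [5]. The pair-fluctuation calculations of Ref. [6] concentrate on negative ranges.

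Rigorous results concern zero-range interactions. Moser and Seiringer proved stability of the $N+1$ and $2+2$ systems [7]. Goto [8] recently used Lieb's spin-reflection positivity [9] to treat all particle numbers at equal masses. The energy is then nonnegative for $a^{-1}\le0$, and for $a>0$ a balanced system has the energy of separated dimers. That argument needs an interaction built from products of identical one-spin operators. A finite-range $s$-wave interaction that depends only on relative momenta is not given in this form. We know of no corresponding theorem for a Galilean-invariant gas with $R_\mathrm{eff}>0$.

Here we prove such a theorem, for an interaction that obeys Eq. (1) at all momenta. The main step is a bound on the pairing energy that is sharp for pairs at rest and has a controlled loss for moving pairs. The kinetic energy of the closed channel pays for that loss.

In Section II we define the Hamiltonian and solve the two-body problem, and in Section III we compare three classes of interaction. Section IV gives the ground state energy for arbitrary particle number, and Section V treats the gas at finite density. The Appendices contain the proofs of the operator inequalities.

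## II. Formulation of the problem

We set $\hbar$ and the atomic mass to one. The symbol $\int_k$ means $\int d^3k/(2\pi)^3$ in free space and $\Omega^{-1}\sum_{\mathbf k}$ in a periodic box of volume $\Omega$. Fermions are annihilated by $c_\sigma(\mathbf k)$, and bosonic closed-channel molecules by $b(\mathbf P)$. Define

$$T[t]=\sum_\sigma\int_k t(\mathbf k)\,c^\dagger_\sigma(\mathbf k)c_\sigma(\mathbf k),\qquad B(\mathbf P)=\int_k\chi\!\left(\left|\mathbf k-\tfrac12\mathbf P\right|\right)c_\downarrow(\mathbf P-\mathbf k)c_\uparrow(\mathbf k),$$

and write $T=T[k^2/2]$. We consider

$$H=T+\int_P\left[\frac{P^2}{4}\,b^\dagger b-U\,B^\dagger B+\nu\,(b-\eta B)^\dagger(b-\eta B)\right], \tag{2}$$

with

$$\chi(p)=\frac{1}{\sqrt{(1+r^2p^2)(1+s^2p^2)}},\qquad \frac{4\pi}{U}=\frac1{r+s}-\frac1a>0,\qquad \eta=s\sqrt U. \tag{3}$$

Here $r>0$ and $s\ge0$ are lengths. Expanding the last term of Eq. (2) gives a two-channel Feshbach model of the usual form [10], with detuning $\nu$, interchannel coupling $-\nu\eta$, and background interaction $(\nu s^2-1)U$. It is Galilean invariant and contains no three-body force. The conserved number of atoms is $N=N_f+2N_b$, where $N_f$ counts fermions and $N_b$ molecules.

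For $s>0$ the form factor is square integrable. At fixed $N$ the interaction is then bounded, so $H$ is self-adjoint. We also allow $\nu=\infty$, meaning that the last term is replaced by the constraint

$$b(\mathbf P)\Psi=\eta B(\mathbf P)\Psi\quad\text{for all }\mathbf P. \tag{4}$$

This is a two-body constraint, like a hard core. Since the operators $B(\mathbf P)$ commute, its solutions are $\Psi=\exp(\eta\int_Pb^\dagger B)\Psi_f$, where $\Psi_f$ is any state without molecules.

### A. Scattering theory

The interaction acts only in the $s$ wave. Eliminating the molecular amplitude from the two-body Schrödinger equation at relative energy $\epsilon$ leaves the potential $-g(\epsilon)|\chi\rangle\langle\chi|$, where

$$g(\epsilon)=U\left(1+\frac{s^2\nu\epsilon}{\nu-\epsilon}\right).$$

The required loop integral is

$$G(\kappa)=\int_p\frac{\chi(p)^2}{p^2+\kappa^2}=\frac{1}{4\pi(r+s)(1+r\kappa)(1+s\kappa)}. \tag{5}$$

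Inserting it into $k\cot\delta-ik=4\pi[1/g(k^2)-G(-ik)]/\chi(k)^2$ gives

$$k\cot\delta=-\frac1a+r\left(1-\frac ra\right)k^2-\frac{4\pi}{U}\,\frac{s^2k^4(1+r^2k^2)}{\nu+(\nu s^2-1)k^2}. \tag{6}$$

The scattering length is therefore $a$, and $R_\mathrm{eff}=2r(1-r/a)$, independently of $s$ and $\nu$. For $\nu=\infty$, and also for $s=0$, the last term vanishes and Eq. (1) holds at every momentum.

### B. Bound states

For $\nu=\infty$ a dimer of energy $-\kappa^2$ exists when

$$U(1-s^2\kappa^2)\,G(\kappa)=1. \tag{7}$$

There is no solution with $\kappa>0$ if $a^{-1}\le0$. For $a>r+s$ the solution is $\kappa_d=1/(a-r)$.

## III. Pseudopotentials

### A. Local potentials

Suppose that a bounded local potential $V$ acts only between opposite spins, and that $V\le-v<0$ near some separation $\mathbf d$. Place $N/2$ up spins in a small ball at the origin and $N/2$ down spins in a small ball at $\mathbf d$. This state has energy

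$$\langle H\rangle\le\text{const}\times N^{5/3}-vN^2/4.$$

The energy per particle thus tends to $-\infty$ at every mean density. This is the familiar collapse argument [3,4], with the balls displaced so that it also covers finite repulsive cores. It applies to all the potentials of Refs. [1,2]. The value $1.9$ therefore marks the spinodal of a metastable branch, and no potential of this class gives a stable gas.

### B. Separable potential

At $s=0$ the molecules decouple and may be dropped. What remains is the separable potential with $\chi=(1+r^2p^2)^{-1/2}$, which has been used in mean-field studies of the effective range [11]. We return to it in Section V B.

### C. Two-channel pseudopotential

Our main choice is $s=3r$. It realizes any pair $(a,R_\mathrm{eff})$ with $R_\mathrm{eff}>0$ and $R_\mathrm{eff}/a<3/8$, on taking

$$r=\frac{R_\mathrm{eff}}{1+\sqrt{1-2R_\mathrm{eff}/a}}.$$

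The restriction on $R_\mathrm{eff}/a$ is the condition $U>0$, and admits unitarity and all negative $a$. In real space the form factor decays exponentially, on the scale $s$. At unitarity $s=3R_\mathrm{eff}/2$, comparable to the cutoff radius $2R_\mathrm{eff}$ used at large positive ranges in Ref. [2].

## IV. Ground state energy

### A. Bounds on the pairing energy

We first bound a pair operator whose form factor is a product of one-particle functions.

**Lemma 1.** Let $m(\mathbf k)$ be real and rapidly decreasing, let $\tau(\mathbf k)>0$, and suppose $c=\int_km^2/(2\tau)<\infty$. Put

$$B_m(\mathbf P)=\int_km(\mathbf k)\,m(\mathbf P-\mathbf k)\,c_\downarrow(\mathbf P-\mathbf k)c_\uparrow(\mathbf k).$$

For every state $\Psi$ and every square-integrable family of states $\Phi(\mathbf P)$,

$$2\left|\int_P\langle\Phi(\mathbf P)|B_m(\mathbf P)\Psi\rangle\right|\le\langle\Psi|T[m^2\tau]|\Psi\rangle+c\int_P\|\Phi(\mathbf P)\|^2. \tag{8}$$

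The constant $c$ does not depend on the number of particles. This is a continuum counterpart, with weights, of Goto's lattice inequality [8]. We give an independent proof in Appendix A.

The form factor in Eq. (3) is not such a product. In Appendix B we decompose it into products, multiplied by functions of the pair momentum, and obtain the following bound. From now on we write

$$y=\frac{s^2P^2}{4},\qquad w(k)=\frac{1/\chi(k)-1}{s^2k^2}.$$

**Lemma 2.** Let $s\ge3r$, $\tau>0$, and $\int_k\chi^2/\tau<\infty$. Then

$$T[\tau]\ge\int_P\frac{B^\dagger B}{C(P)},\qquad C(P)=\int_k\frac{\chi^2}{2\tau}\left[1+(2y+y^2)\,w\right]. \tag{9}$$

The function $w$ is positive and nonincreasing, and

$$\int_0^\infty\chi^2w\,dk\le\frac12\int_0^\infty\chi^2\,dk. \tag{10}$$

Take $2\tau=k^2+\kappa^2$ in free space. The radial weight $k^2/(k^2+\kappa^2)$ is nondecreasing while $w$ is nonincreasing. By Chebyshev's integral inequality, including this weight can only lower the mean of $w$ in Eq. (10). Hence

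$$C(P)\le G(\kappa)\left(1+y+\tfrac12y^2\right). \tag{11}$$

### B. Absence of bound clusters

**Theorem 1.** Let $s\ge3r$. In free space, for arbitrary numbers $N_\uparrow$ and $N_\downarrow$ of atoms:

1. If $a^{-1}\le0$ and $2/s^2\le\nu\le\infty$, then $H\ge0$.
2. If $a>r+s$ and $\nu=\infty$, then $H\ge-\kappa_d^2N/2$. For $N_\uparrow=N_\downarrow$ this is exactly the bottom of the spectrum.

*Proof.* For the first statement, regard $X=b(\mathbf P)\Psi$ as an arbitrary vector and minimize over it. Using $\nu s^2\ge2$,

$$\frac{P^2}{4}\|X\|^2+\nu\|X-\eta B\Psi\|^2\ge\frac{\nu P^2/4}{\nu+P^2/4}\,\eta^2\|B\Psi\|^2\ge\frac{2Uy}{2+y}\|B\Psi\|^2.$$

The final bound also holds under the constraint (4). It follows that

$$H\ge T-U\int_P\frac{2-y}{2+y}\,B^\dagger B.$$

Now $UG(0)\le1$ for $a^{-1}\le0$, and

$$(2-y)\left(1+y+\tfrac12y^2\right)=2+y-\tfrac12y^3\le2+y.$$

So $U(2-y)/(2+y)\le1/C(P)$ by Eq. (11) with $\kappa=0$, and Eq. (9) gives $H\ge0$.

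For the second statement, put $\kappa=\kappa_d$, so that $s\kappa<1$. On states obeying Eq. (4),

$$H+\tfrac12\kappa^2N=T\!\left[\tfrac12(k^2+\kappa^2)\right]-U\int_P(1-s^2\kappa^2-y)\,B^\dagger B.$$

We have $1-s^2\kappa^2-y\le(1-s^2\kappa^2)(1-y)$ and $(1-y)(1+y+y^2/2)\le1$. Equations (7), (9), and (11) then show that the right side is nonnegative. For equal populations the bound is approached by $N/2$ dimers in wide wave packets whose separations tend to infinity. ∎

The first statement includes the neutron values $a\approx-18.9$ fm and $R_\mathrm{eff}\approx2.75$ fm [1]. These scattering parameters are thus compatible with a two-body interaction that binds no number of neutrons.

## V. Thermodynamic stability

We now work at unitarity, so $R_\mathrm{eff}=2r$, with equal populations and density $n=k_\mathrm{F}^3/3\pi^2$. Let $E$ be the ground state energy per atom in the thermodynamic limit, and let $E_0=3k_\mathrm{F}^2/10$ be its noninteracting value. All bounds hold for both the upper and the lower limit as $\Omega\to\infty$. They apply to the true ground state, whether or not it is homogeneous.

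### A. Equation of state

**Theorem 2.** Let $s=3r$ and $\nu=\infty$, in a periodic box. Then $0<E\le E_0$ at every density, and $E\to\infty$ as $n\to\infty$. Moreover,

$$0.05\le E/E_0\le1\qquad\text{for }0<k_\mathrm{F}R_\mathrm{eff}\le2. \tag{12}$$

*Proof.* For the upper bound, apply $\exp(\eta\int_Pb^\dagger B)$ to the Fermi sea. Each factor of $b^\dagger B$ replaces two atoms by a molecule, and $|\mathbf k+\mathbf q|^2/4\le(k^2+q^2)/2$. Every plane-wave component of this state therefore has at most the kinetic energy of the Fermi sea. The remaining term $-UB^\dagger B$ is nonpositive, so $E\le E_0$.

For the lower bounds, introduce $\mu>0$ and $z=2\mu s^2$. On states obeying Eq. (4),

$$H-\mu N=T-\mu N_f-U\int_P(1+z-y)\,B^\dagger B.$$

Suppose that $\tau$ satisfies

$$\sup_P\,U(1+z-y)\,C(P)<1. \tag{13}$$

Lemma 2 then gives $H-\mu N\ge T[k^2/2-\mu-\tau]$. Occupation numbers lie between zero and one, so

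$$E\ge\mu-\frac1n\int_k\left(2\tau+2\mu-k^2\right)_+, \tag{14}$$

where $(x)_+=\max(x,0)$.

It suffices to check Eq. (13) with free-space integrals. Only the bounded interval $y\le1+z$ matters, and for the choices of $\tau$ below the box sums in $C(P)$ converge uniformly on it. On this interval we shall use

$$(1+z-y)\left(1+y+\tfrac12y^2\right)\le e^{z-y}e^{y}=e^z. \tag{15}$$

*Low densities.* For $0<sk_0\le2/3$, choose

$$\mu=k_0^2/8,\qquad2\tau=\max\left(k^2-\tfrac14k_0^2,\ \tfrac34k_0^2\right).$$

The radial weight $\omega=k^2/2\tau$ is below one for $k<k_*=\sqrt3k_0/2$ and above one for $k>k_*$. Direct integration gives

$$J=\int_0^\infty(1-\omega)\,dk=\left(\tfrac59-\tfrac14\ln3\right)k_0>0.28\,k_0.$$

Any nonincreasing integrable function $F$ obeys $[F-F(k_*)](1-\omega)\ge0$, and hence

$$\int_0^\infty F\omega\,dk\le\int_0^\infty F\,dk-JF(k_*).$$

Apply this to $F=\chi^2[1+(2y+y^2)w]$. For $s=3r$ the inequality $w(k)\ge1/2$ is equivalent to $s^2k^2\le4/5$. Since $s^2k_*^2\le1/3$, we have $w(k_*)\ge1/2$ and $\chi(k_*)^2\ge81/112$. Using Eq. (10) and $\int_0^\infty\chi^2dk=3\pi/8s$, we find

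$$UC(P)\le(1-j)\left(1+y+\tfrac12y^2\right),\qquad j=\frac{8s}{3\pi}J\chi(k_*)^2>0.17\,sk_0.$$

As $z=s^2k_0^2/4\le sk_0/6<j$, Eq. (15) establishes Eq. (13). Equation (14) becomes

$$E\ge\frac{k_0^2}{8}-\frac{k_0^5}{5k_\mathrm{F}^3},\qquad0<sk_0\le\tfrac23. \tag{16}$$

Taking $k_0$ small shows that $E>0$ at every density. For $sk_\mathrm{F}\le8/5$ we may take $k_0=5k_\mathrm{F}/12$, which gives $E/E_0>0.063$.

*Higher densities.* Choose $2\tau=\theta(k^2+\kappa^2)$ with $0<\theta<1$. By Eqs. (5), (11), and (15), condition (13) holds whenever

$$\theta(1+r\kappa)(1+s\kappa)>e^z.$$

In that case

$$E\ge\mu-\frac{(2\mu+\theta\kappa^2)^{5/2}}{5(1-\theta)^{3/2}k_\mathrm{F}^3}. \tag{17}$$

Any $\mu$ is allowed if $\kappa$ is large enough, so $E\to\infty$ as $n\to\infty$.

Finally take $z=1/3$, $s\kappa=6/5$, and $\theta=0.46$. These values are admissible because $0.46\times1.4\times2.2>1.41>e^{1/3}$. With $x=sk_\mathrm{F}$, Eq. (17) gives

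$$\frac E{E_0}\ge\frac{10}{3}\left(\frac1{6x^2}-\frac1{2x^5}\right).$$

The only stationary point of the right side is a maximum, and its values at $x=8/5$ and $x=3$ exceed $0.058$ and $0.054$. Since $x=3k_\mathrm{F}R_\mathrm{eff}/2$, the two density regimes together prove Eq. (12). ∎

Theorem 2 excludes both components of the phase separation described in Ref. [2]. Coexistence with the vacuum would make $E$ constant at all sufficiently low mean densities, which contradicts $0<E\le E_0$. An infinitely dense phase of finite energy per atom would contradict $E\to\infty$.

### B. Separable potential

A closed channel is not needed to prevent collapse.

**Theorem 3.** For the single-channel potential with $s=0$ and $a^{-1}=0$, every normalized $N$-particle state in free space obeys

$$\langle H\rangle\ge\langle T\rangle-\frac{A}{R_\mathrm{eff}}\sqrt{N\langle T\rangle},\qquad A=\frac{256\sqrt2}{\pi^{3/2}}<65.1. \tag{18}$$

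Consequently $H\ge-A^2N/(4R_\mathrm{eff}^2)$. In a hard-wall cube,

$$1-\frac{120}{k_\mathrm{F}R_\mathrm{eff}}\le\frac E{E_0}\le1\qquad\text{for }k_\mathrm{F}R_\mathrm{eff}\ge60.$$

*Proof.* Equation (18) is derived in Appendix C, and minimizing it over $\langle T\rangle$ gives the first consequence. In a hard-wall cube $\langle T\rangle\ge NE_0$ by the Li–Yau inequality [12]. For $k_\mathrm{F}R_\mathrm{eff}\ge60$ the right side of Eq. (18) increases with $\langle T\rangle$ in this range, so we may insert $\langle T\rangle=NE_0$. The upper bound holds because the interaction is nonpositive. ∎

The constants are not optimized. The limit $E/E_0\to1$ proves, for this potential, the large-range behavior predicted by Schwenk and Pethick [5]. The Pöschl–Teller potential of Ref. [2] has the same $s$-wave phase shift at all momenta, and gives $E=-\infty$.

## VI. Conclusion

We have constructed a short-ranged, Galilean-invariant, two-body Hamiltonian that realizes the effective-range phase shift exactly. At unitarity it binds no cluster of any size, and its gas has positive energy at every $k_\mathrm{F}R_\mathrm{eff}>0$. The instability at $k_\mathrm{F}R_\mathrm{eff}\approx1.9$ is therefore a property of the local potentials used to find it. The exact ground state energy known for zero-range interactions [8] extends to positive effective ranges with $R_\mathrm{eff}/a<3/8$.

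Our bounds do not refine the Monte Carlo values of the Bertsch parameter or of its slope with effective range. They also do not exclude a first-order transition between two phases of finite, nonzero density. For the single-channel separable potential we have ruled out collapse, but whether it also obeys $H\ge0$ remains open.

## Appendix A: Proof of Lemma 1

### 1. A matrix inequality

Let $x\in\mathbb R^p$ and $x'\in\mathbb R^{p'}$, and let $\tau_i,\tau'_j>0$. Define the Cauchy matrices

$$\Gamma_{il}=\frac{x_ix_l}{\tau_i+\tau_l},\qquad\Gamma'_{jl}=\frac{x'_jx'_l}{\tau'_j+\tau'_l}.$$

For complex $p\times p'$ matrices put $(Y,Z)=\operatorname{Tr}Y^\dagger(\Gamma Z+Z\Gamma')$. We claim that

$$|x^{\mathsf T}Zx'|^2\le\tfrac12\,\mathcal T\,(Z,Z),\qquad\mathcal T=\sum_ix_i^2\tau_i+\sum_jx_j'^2\tau'_j. \tag{A1}$$

The proof uses the standard integral solution of the Lyapunov equation.

By continuity we may assume that no component of $x$ or $x'$ vanishes, that the $\tau_i$ are distinct, and that the $\tau_j'$ are distinct. Then $\Gamma$ is the Gram matrix of the linearly independent functions $x_ie^{-\lambda\tau_i}$ on $\lambda>0$. So $\Gamma$, and likewise $\Gamma'$, is positive definite, and $(\cdot,\cdot)$ is an inner product.

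Put $v(\lambda)=e^{-\lambda\Gamma}x$ and $v'(\lambda)=e^{-\lambda\Gamma'}x'$. The matrix $Y=\int_0^\infty vv'^{\mathsf T}d\lambda$ solves $\Gamma Y+Y\Gamma'=xx'^{\mathsf T}$. Hence $x^{\mathsf T}Zx'=(Y,Z)$, and

$$(Y,Y)=\int_0^\infty(x^{\mathsf T}v)(x'^{\mathsf T}v')\,d\lambda\le\frac12\int_0^\infty\left[(x^{\mathsf T}v)^2+(x'^{\mathsf T}v')^2\right]d\lambda.$$

Similarly, $\int_0^\infty vv^{\mathsf T}d\lambda$ is the unique solution $D$ of $\Gamma D+D\Gamma=xx^{\mathsf T}$. By the definition of $\Gamma$, that solution is $D=\operatorname{diag}(\tau_i)$. Thus $\int_0^\infty(x^{\mathsf T}v)^2d\lambda=\sum_ix_i^2\tau_i$, and the same holds for the primed quantities. This gives $(Y,Y)\le\mathcal T/2$, and the Cauchy–Schwarz inequality yields Eq. (A1).

### 2. Antisymmetry

Molecules are spectators in Eq. (8). It is therefore enough to treat $p\ge1$ up spins with momenta $\mathbf k_i$ and $p'\ge1$ down spins with momenta $\mathbf q_j$. Set

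$$x_i=m(\mathbf k_i),\quad x_j'=m(\mathbf q_j),\quad\tau_i=\tau(\mathbf k_i),\quad\tau'_j=\tau(\mathbf q_j).$$

Then $\mathcal T$ is the multiplication operator $T[m^2\tau]$. Let

$$Z_{ij}=(-1)^{i+j}\,\Phi(\mathbf k_i+\mathbf q_j;\ \text{all momenta except }\mathbf k_i,\mathbf q_j).$$

Antisymmetry of $\Psi$ gives, up to an overall sign,

$$\int_P\langle\Phi|B_m\Psi\rangle=\frac1{\sqrt{pp'}}\int(x^{\mathsf T}Zx')^*\,\Psi,$$

where the integral on the right runs over all momenta. By Eq. (A1),

$$2\left|\int_P\langle\Phi|B_m\Psi\rangle\right|\le\int\mathcal T|\Psi|^2+\frac1{2pp'}\int(Z,Z). \tag{A2}$$

There are $2pp'$ diagonal terms in $(Z,Z)$, of the forms $\Gamma_{ii}|Z_{ij}|^2$ and $\Gamma'_{jj}|Z_{ij}|^2$. Each integrates to $c\int_P\|\Phi\|^2$.

After relabeling, each off-diagonal term $Z_{ij}^*\Gamma_{il}Z_{lj}$ integrates to

$$-\int_{k,k',q}\frac{m(\mathbf k)m(\mathbf k')}{\tau(\mathbf k)+\tau(\mathbf k')}\,\Phi(\mathbf k+\mathbf q;\mathbf k')^*\,\Phi(\mathbf k'+\mathbf q;\mathbf k).$$

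The minus sign comes from fermion exchange, and the remaining momenta are integrated but not shown. Substituting $\mathbf Q=\mathbf k+\mathbf k'+\mathbf q$ turns this into

$$-\int_0^\infty d\lambda\int_Q\left|\int_km(\mathbf k)e^{-\lambda\tau(\mathbf k)}\Phi(\mathbf Q-\mathbf k;\mathbf k)\right|^2\le0.$$

The integrals converge absolutely because $|\Gamma_{il}|\le\sqrt{\Gamma_{ii}\Gamma_{ll}}$. The off-diagonal terms of $\Gamma'$ are nonpositive for the same reason. Dropping all of them from Eq. (A2) proves Eq. (8). ∎

## Appendix B: Proof of Lemma 2

### 1. Decomposition of the form factor

Let $\chi_\alpha(p)=1/(1+\alpha p^2)$ with $\alpha=r^2\cos^2\varphi+s^2\sin^2\varphi$, and let an overbar denote the uniform average over $\varphi$. Then $r^2\le\alpha\le s^2$, and an elementary integral gives $\chi=\overline{\chi_\alpha}$.

For two atoms with momenta $\mathbf k$ and $\mathbf q$, write $\mathbf p=(\mathbf k-\mathbf q)/2$ and $\mathbf u=(\mathbf k+\mathbf q)/2=\mathbf P/2$. With $S=1+\alpha(k^2+q^2)/4$,

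$$\chi_\alpha(p)\chi_\alpha(u)=\frac1{S^2-(\alpha\,\mathbf k\cdot\mathbf q/2)^2}=\sum_{j\ge0}\int_0^\infty d\lambda\,\frac{\lambda^{2j+1}e^{-\lambda S}}{(2j+1)!}\left(\frac{\alpha\,\mathbf k\cdot\mathbf q}{2}\right)^{2j}.$$

Expanding $(\mathbf k\cdot\mathbf q)^{2j}$ in Cartesian components gives

$$\chi_\alpha(p)\chi_\alpha(u)=\int d\rho_\alpha(l)\,m_l(\mathbf k)\,m_l(\mathbf q). \tag{B1}$$

Here $l=(j,\lambda,i_1,\dots,i_{2j})$, the measure $\rho_\alpha$ is positive, and

$$m_l(\mathbf k)=k_{i_1}\cdots k_{i_{2j}}\,e^{-\lambda(1/2+\alpha k^2/4)}.$$

Setting $\mathbf q=\mathbf k$ shows that $\int d\rho_\alpha\,m_l(\mathbf k)^2=\chi_\alpha(k)$. Dividing Eq. (B1) by $\chi_\alpha(u)$ and averaging over $\varphi$ gives

$$B(\mathbf P)=\overline{(1+\alpha u^2)\int d\rho_\alpha(l)\,B_{m_l}(\mathbf P)}.$$

Take $\Phi$ supported in $P\le P_0$. Apply Lemma 1 to each $B_{m_l}$, with the family $(1+\alpha u^2)\Phi$ and the weight $\tau/\chi$. Then integrate over $l$ and average over $\varphi$. The interchange of integrals is justified by

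$$\int d\rho_\alpha\,|m_l(\mathbf k)m_l(\mathbf q)|\le\sqrt{\chi_{r^2}(k)\chi_{r^2}(q)},$$

whose right side is square integrable in $\mathbf k$, uniformly in $\mathbf P$.

The kinetic terms add up to $T[\overline{\chi_\alpha}\,\tau/\chi]=T[\tau]$. The coefficient of $\|\Phi(\mathbf P)\|^2$ is

$$\int_k\frac{\chi}{2\tau}\,\overline{(1+\alpha u^2)^2\chi_\alpha}.$$

Since $\alpha\le s^2$, we have $(1+\alpha u^2)^2\le1+(2y+y^2)\alpha/s^2$. Also $\overline{\alpha\chi_\alpha}=(1-\chi)/k^2=s^2\chi w$. The coefficient is therefore at most $C(P)$, and

$$2\left|\int_P\langle\Phi|B\Psi\rangle\right|\le\langle\Psi|T[\tau]|\Psi\rangle+\int_PC(P)\|\Phi\|^2.$$

Choosing $\Phi=B\Psi/C$ for $P\le P_0$ and letting $P_0\to\infty$ proves Eq. (9).

### 2. The mean of $w$

As a function of $k^2$, $1/\chi$ is the geometric mean of two increasing affine functions. It is thus increasing and concave, and it equals one at the origin. Hence $w$ is positive and nonincreasing.

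We need three integrals:

$$\int_0^\infty\chi^2dk=\frac{\pi}{2(r+s)},\qquad\int_0^\infty\frac{1-\chi^2}{k^2}dk=\frac{\pi(r^2+rs+s^2)}{2(r+s)},\qquad\int_0^\infty\frac{1-\chi}{k^2}dk=\frac\pi2\,\overline{\sqrt\alpha}.$$

Because $s^2\chi^2w=[(1-\chi^2)-(1-\chi)]/k^2$, the mean of $w$ with weight $\chi^2dk$ satisfies

$$s^2\langle w\rangle=r^2+rs+s^2-(r+s)\,\overline{\sqrt\alpha}.$$

Write $\sqrt\alpha=\tfrac12(r+s)\,|1-he^{2i\varphi}|$ with $h=(s-r)/(s+r)$. Parseval's identity for $(1-he^{2i\varphi})^{1/2}$ gives the Gauss–Kummer series

$$\overline{\sqrt\alpha}=\frac{r+s}{2}\sum_{j\ge0}\binom{1/2}{j}^2h^{2j}\ge\frac{r+s}2\left(1+\frac{h^2}4\right).$$

Therefore

$$s^2\langle w\rangle\le\frac{r^2+s^2}{2}-\frac{(s-r)^2}{8}.$$

This is at most $s^2/2$ when $s\ge3r$, which proves Eq. (10). ∎

## Appendix C: Bound for the separable potential

Let $B_\beta$ be the pair operator with form factor $e^{-\beta p^2}$, and write $\|B\Psi\|_*^2=\int_P\|B(\mathbf P)\Psi\|^2$. Take $2\tau=k^2+\kappa^2$ and $m(\mathbf k)=e^{-\beta|\mathbf k-\mathbf l|^2/2}$, so that $B_m=e^{-\beta|\mathbf P/2-\mathbf l|^2}B_\beta$.

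Lemma 1 with $\Phi=B_m\Psi/c$ gives $\|B_m\Psi\|_*^2\le c\,\langle T[m^2\tau]\rangle$. To bound $c$, use $2\tau\ge k^2$ together with symmetric rearrangement, or else $2\tau\ge\kappa^2$. For every $\mathbf l$ this gives

$$c\le c_\beta=\frac{\min(1,\beta_0/\beta)}{4\pi^{3/2}\sqrt\beta},\qquad\beta_0=\frac1{2\kappa^2}.$$

Integrating over $\mathbf l$ produces a factor $(\pi/2\beta)^{3/2}$ on the left and $(\pi/\beta)^{3/2}$ on the right. Hence

$$\|B_\beta\Psi\|_*^2\le2^{3/2}c_\beta\,\langle T[\tau]\rangle.$$

For $s=0$ the form factor is

$$\chi(p)=\int_0^\infty\frac{d\beta}{r\sqrt{\pi\beta}}\,e^{-\beta/r^2}e^{-\beta p^2}.$$

We apply the triangle inequality and drop the factor $e^{-\beta/r^2}$. The remaining integral is

$$\int_0^\infty\beta^{-3/4}\min\left(1,\sqrt{\beta_0/\beta}\right)d\beta=8\beta_0^{1/4}.$$

With $U=4\pi r$ we obtain

$$U\|B\Psi\|_*^2\le\frac{128}{\pi^{3/2}r\kappa}\left(\langle T\rangle+\tfrac12\kappa^2N\right).$$

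Choosing $\kappa^2=2\langle T\rangle/N$ and inserting $r=R_\mathrm{eff}/2$ proves Eq. (18). ∎
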